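\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[british]{babel}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\rems}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}
\def\Exp{{\mathbb{E}}}
\def\Pr{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\1{{\bf 1}}
\def\NN{\mathcal N}
\def\LL{\mathcal L}
\def\MM{\mathcal M}
\def\AA{\mathcal A}
\def\GG{\mathcal G}
\def\Po{\mathcal P}
\def\eps{\varepsilon}
\def\qed{\hfill$\square$\medskip}

\title{An infinite-order percolation transition for the planar
random on-line nearest-neighbour graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

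\maketitle

\begin{abstract}
Points arrive uniformly at random in the unit square, and each is joined by
straight edges to its $k$ nearest predecessors. Each edge is retained with
probability $p$, and edges that cross are regarded as connected. We show that
for every $k \geq 1$ a giant cluster appears at a threshold $p_c \in (0,1)$,
even though the graph is a tree when $k=1$. Our main result is that this
transition has infinite order: the density of the largest cluster is
$O((p-p_c)^M)$ for every $M$, and the critical window is wider than any
negative power of the number of points. The proof is a second-moment argument
which shows that the expected number of pivotal edges grows more slowly than
any power of the scale.
\end{abstract}

\vskip 2mm

\noindent
{\em Key words and phrases:} Random spatial graphs; network evolution;
percolation; infinite-order phase transition; pivotal edges.

\vskip 2mm

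\noindent
{\em AMS 2020 Mathematics Subject Classification:} 60K35 (Primary)
60D05, 05C80, 82B43 (Secondary)

\section{Introduction}
\label{int}

In the on-line nearest-neighbour graph (ONG), random points arrive one at a
time and each is linked to the closest point already present. The model was
proposed in \cite{bbcr} as a caricature of a growing communications network.
It serves as a test case for a general question: how does a spatial network
that has grown differ from one that was laid down all at once?

For the total power-weighted edge length, this question has been studied in
detail. Following \cite{mdp,ong}, Wade \cite{wade} showed that the early, long
edges dominate the fluctuations when the weight exponent exceeds half the
dimension. He conjectured Gaussian behaviour otherwise, and Trauthwein
\cite{trau} proved this for Poisson input. Degrees and heights are treated in
\cite{lm}, and the regions occupied by subtrees in \cite{aldous,bbcs}.

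In networks without geometry, the most striking effect of growth concerns
connectivity. Callaway {\em et al.}~\cite{chkns} and Dorogovtsev
{\em et al.}~\cite{dms} found that the giant component of a grown graph emerges
through a transition of infinite order: its density vanishes at the threshold
faster than any power. This was proved in \cite{durrett,bjr,riordan}, and for
further preferential attachment models in \cite{emo}. Those proofs rely on
locally tree-like structure. Related singularities have been found by exact
renormalization on hierarchical lattices \cite{bhn}, although such lattices can
also have discontinuous transitions \cite{bsz}. For networks grown in Euclidean
space, the published work that we know of concerns the existence of the phases
(see e.g.~\cite{jm,glm,gm}) and does not determine the order of the transition.
Static planar percolation has a transition of finite order, so it is not clear
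in advance whether growth or geometry should prevail.

In the present paper we settle this for the planar ONG and its
$k$-nearest-neighbour versions, viewed as subsets of the plane. As in a road
network, two edges that cross form a junction. We prove that under independent
edge failures there is a non-trivial threshold, and that the transition has
infinite order. The model has cycles on all scales, its edges are dependent,
and adding a point can remove edges. We use no exact solution and no
correlation inequality.

The idea is as follows. Since edges are never removed as time passes, the
network increases to a scale-invariant limit. At the threshold, each
macroscopic connection in this limit is made by edges of macroscopic length, so
very short edges are unlikely to be pivotal. On the other hand, pivotal edges
are organized roughly like a branching process indexed by scale. If their
expected number grew like a power of the scale, a second-moment estimate would
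show that very short pivotal edges exist with probability bounded away from
zero. Hence the growth is slower than any power, and a small increase in $p$
takes a very long time to have any effect.

Our choice of finite-size criterion, and the observation that it fails at the
threshold, follow the treatment of scale-invariant random fractals in
\cite{ccd,bc}. The closest continuum models are the Poisson soups of
\cite{nw,bc}, in particular the stick soup \cite{tu}, in which the segments are
independent.

\section{Definitions and results}
\label{res}

Fix $k \in \N$. Let $U_1,U_2,\ldots$ be independent uniform points of
$(0,1)^2$. Join each $U_i$ by a closed line segment, called an {\em edge}, to
each of its $k$ nearest neighbours among $U_1,\ldots,U_{i-1}$ (to all of them,
if $i \leq k$). The case $k=1$ is the ONG. Give the edges independent
{\em marks}, uniform on $(0,1)$, and for $p \in [0,1]$ call an edge {\em open}
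if its mark is at most $p$.

A {\em chain} is a finite sequence of segments, each of which intersects the
next. The {\em clusters} of a family of segments are its classes under
connection by chains. Consider the open edges of the graph on
$U_1,\ldots,U_n$, and let $L_n(p)$ be the largest number of these $n$ points
that are endpoints of edges in a single cluster.

For comparison we recall what is known without geometry. In the uniformly grown
random graph on $\{1,\ldots,n\}$, vertices $i<j$ are joined independently with
probability $\min\{1,a/j\}$.

\begin{proposition}
\label{known}
\cite{bjr,riordan}
The largest component of the uniformly grown random graph has
$(\phi(a)+o(1))n$ vertices, in probability, where $\phi(a)=0$ if and only if
$a \leq 1/4$. As $a \downarrow 1/4$, $\log(1/\phi(a))$ is of order
$(a-1/4)^{-1/2}$.
\end{proposition}

Our first result establishes the two phases of the spatial model.

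\begin{theorem}
\label{thm1}
Let $k \in \N$. There exist $p_c \in (0,1)$ and $\gamma>0$ with the following
properties.
\begin{itemize}
\item[(i)] If $p>p_c$, there is $c>0$ such that
\begin{equation}
\label{giant}
\lim_{n \to \infty} \Pr ( L_n(p) \geq cn ) = 1.
\end{equation}
\item[(ii)] If $0<p\leq p_c$, there are $c,C \in (0,\infty)$ such that for all
$n \geq 2$
\[ c n^{1/2} \leq \Exp [ L_n(p) ] \leq C n^{1-\gamma}. \]
\end{itemize}
\end{theorem}

Our main result describes the transition between them.

\begin{theorem}
\label{thm2}
Let $k \in \N$. There exists $\gamma>0$ such that for every $M \in \N$ there is
$C_M<\infty$ for which
\begin{equation}
\label{main}
\Exp [ L_n(p) ] \leq C_M\, n \left( (p-p_c)^M + n^{-\gamma} \right)
\end{equation}
for all $n \in \N$ and all $p \in [p_c,1]$.
\end{theorem}

\rems
(a) Set $\theta(p) := \limsup_{n \to \infty} \Exp[L_n(p)]/n$. Then
$\theta(p)>0$ if and only if $p>p_c$, and $\theta(p) = O((p-p_c)^M)$ as
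$p \downarrow p_c$, for every $M$. Also, since $\gamma$ does not depend on $M$,
we have $\Exp[L_n(p_c+n^{-a})] = O(n^{1-\gamma})$ for every $a>0$, however
small.\\
(b) When $k=1$ the graph is a tree, so every cycle in the network passes
through a crossing. Even the inequality $p_c<1$ then requires an argument.\\
(c) Junctions at crossings are essential to our proof, and so is the
restriction to the plane. We make no claim about percolation on the abstract
graph.\\

The method gives no explicit rate in (\ref{main}). Proposition \ref{known}
suggests the following, which we do not prove.

\begin{conjecture}
\label{conj}
As $p \downarrow p_c$, $\log(1/\theta(p))$ is of order $(p-p_c)^{-1/2}$.
\end{conjecture}

Section \ref{prel} introduces the scale-invariant network and shows that it is
well connected when $p=1$. In Section \ref{thresh} we prove Theorem \ref{thm1}.
In Section \ref{piv} we estimate the number of pivotal edges and deduce Theorem
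\ref{thm2}.

\section{Preliminaries}
\label{prel}

Write $B(x,r)$ for the closed disc with centre $x$ and radius $r$, and $|e|$
for the length of a segment $e$. A chain {\em joins} two sets if its first
member meets one and its last member meets the other. The empty chain joins
sets that intersect. The diameter of a chain is that of its union. Constants
$c,C \in (0,\infty)$ may change from line to line, and may always depend on
$k$.

Let $\Po$ be a unit-intensity Poisson process on $\R^2 \times (0,\infty)$, the
last coordinate being the time of birth. Each point carries $k$ independent
uniform marks. Join each point to its $k$ nearest predecessors, giving its
$j$th mark to the edge to the $j$th nearest. An edge is born with its later
endpoint. We call the family of all these marked edges, born at any time, the
{\em plain network}. Its law is invariant under all similarities of the plane;
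a dilation by $\lambda$ multiplies birth times by $\lambda^{-2}$.

A {\em seed} is a finite sequence $\xi$ of distinct points of the plane, and
$|\xi|$ is its length. Under $\Pr_\xi$, the points of $\xi$ arrive in order,
with independent marks, before all the points of $\Po$. Ties in distance are
broken lexicographically. We use two elementary properties throughout. They
hold with any seed, and also for the graph in a square.

\medskip
\noindent
{\em Locality.} The segment from $v$ to an earlier point $w$ is an edge if and
only if fewer than $k$ predecessors of $v$ are nearer to $v$ than $w$ is. So its
presence and its mark are determined by the marked points in $B(v,|v-w|)$ and
their order of arrival. In particular, the edges of length at most $s$ that meet
$B(y,r)$ are determined by the ordered marked points in $B(y,r+2s)$.

\medskip
\noindent
{\em Packing.} Among any $k+1$ points in a set of diameter $\ell$, the last to
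arrive sends out no edge longer than $\ell$. Hence, deterministically,
\begin{equation}
\label{pack}
\# \{ \text{edges } e : \ell < |e| \leq 2\ell, ~ e \cap B(y,r) \neq \emptyset \}
\leq C (1+r/\ell)^2 .
\end{equation}

The first lemma shows that crossings make the network well connected. It uses
only the edges to first nearest predecessors.

\begin{lemma}
\label{full}
Let $I$ be a segment and $\rho>0$. Almost surely the plain network contains a
chain of edges of length at most $2\rho$ that lies within distance $2\rho$ of
$I$ and passes within distance $\rho$ of both ends of $I$.
\end{lemma}
\proof
Call the nearest predecessor of a point its parent. For $v$ born by time $s$,
let $\tau_s(v)$ be the tree formed by $v$ and the parent edges, born after time
$s$, of the ancestral lines that lead to $v$.

We first check that these trees are small. Fix a disc $B$. Almost surely the
following two statements hold for all large $t \in \{2^j : j \in \N\}$. First,
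every disc of radius $t^{-0.45}/2$ centred within distance $1$ of $B$ contains a
point born before $t$, so every parent edge born after $t$ that meets $B$ has
length at most $t^{-0.45}$. Second, there is no sequence of
$m=\lceil t^{0.2} \rceil$ points born in $(t,2t]$ in decreasing order, starting
in $B$, with consecutive distances at most $t^{-0.45}$. Indeed the expected
number of such sequences is at most $Ct(\pi t^{0.1})^{m-1}/m!$, which is
summable. Summing over $t$, we see that for large $s$ an ancestral line travels
a distance $O(s^{-1/4})$ inside $B$ along edges born after $s$. So for large
$s$, every point near $I$ lies in one of the trees $\tau_s(v)$, and all the
trees near $I$ have diameter less than $\rho$.

Next fix $s \in \N$ and a finite set $V$ of points born by time $s$. Colour red
the vertices and edges of the trees $\tau_s(v)$, $v \in V$. Colour blue all
other points and all other parent edges born after $s$. Let $G$ be the event
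that a red edge meets a blue edge within distance $\rho$ of $I$. For integers
$t \geq s$, let $A_t$ be the event that some point of $I$ is within distance
$10^{-4}\rho$ of both a red and a blue point born by time $t$. We claim that on
$A_t$ the conditional probability of $G$, given the process up to time $t$, is
at least an absolute constant.

Start from such a red point $u$ and blue point $v$, at distance $\ell$. If
$B(u,10\ell)$ contains a red--blue pair at distance at most $0.99\ell$, move to
that pair, and repeat. This procedure stops, having moved a distance at most
$\rho/5$. Choose coordinates in which the final pair is $u=(-50,0)$, $v=(50,0)$.
All points within distance $99$ of $u$ are red, and all within distance $99$ of
$v$ are blue, so $B(0,49)$ is empty. With a fixed positive probability, the next
arrivals in $B(0,100)$ fall within $1/100$ of the following positions, in order:
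$(-20,0)$, $(20,0)$, $(-1,0)$, and then the subsequent lattice points of the
polygonal path
\[ (20,0) \to (20,10) \to (-10,10) \to (-10,-5). \]
The first arrival is red and the second is blue. The third is joined to the
first by a red edge. The rest form a blue path, which crosses that edge. This
proves the claim. By L\'evy's zero--one law \cite{will}, $G$ occurs almost surely
on the event that $A_t$ occurs infinitely often. This holds simultaneously for
the countably many choices of $s$ and $V$.

Now take $s$ large. Consider sequences of successively intersecting trees
$\tau_s(v)$, all passing within $\rho$ of $I$, the first of which passes within
$\rho$ of a specified end of $I$. Let $V$ be the finite set of roots of the
trees so reached. Suppose none of them passes within $\rho$ of the other end.
Then for large $t$ the points nearest to the two ends have different colours, so
$A_t$ occurs, since $I$ is connected. Hence $G$ occurs, contradicting the
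definition of $V$. So the other end is reached, which gives the required chain.
\qed

A {\em circuit around $z$ at scale $u$} is a finite set of edges of length at
most $u/10$, contained in $\{x : u<|x-z|<2u\}$, whose union is connected and
separates the two boundary circles. By locality, such circuits are determined by
the points in $\{x : 0.9u \leq |x-z| \leq 2.1u\}$. These regions are disjoint as
$u$ ranges over powers of $4$. So the circuits at these scales are independent,
and a seed $\xi$ affects at most $|\xi|$ of the scales.

\begin{lemma}
\label{circ}
The following hold in the plain network, uniformly in $z$ and $u$.
\begin{itemize}
\item[(i)] For each $\kappa>0$ there is $N$ such that, with probability at least
$1-\kappa$, there is a circuit around $z$ at scale $u$ with at most $N$ edges,
all longer than $u/N$.
\item[(ii)] For $p>0$, there is an open circuit around $z$ at scale $u$ with
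probability at least $c(p)>0$. Almost surely, a given point $z$ and every point
of $\Po$ are surrounded by open circuits at infinitely many scales $4^{-j}$,
$j \in \N$.
\end{itemize}
\end{lemma}
\proof
Apply Lemma \ref{full}, with $\rho$ small, to slight extensions of the four
sides of a square with centre $z$ and side $2.4u$. The four chains form a
circuit, so one exists almost surely, and (i) follows by similarity invariance.
A circuit with at most $N$ edges is open with conditional probability at least
$p^N$. The last assertion follows from independence across scales and, for
points of $\Po$, from the Mecke formula, since the events do not involve the
centre.
\qed

\section{Proof of Theorem \ref{thm1}}
\label{thresh}

In this section there is no seed. Let $H(\delta,T)$ be the event that the
rectangle $[0,3]\times[0,1]$ contains a curve between its short sides that is
covered by open edges with lengths in $(\delta,1/10]$ born by time $T$. Let $H$
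be the union of these events over $\delta,T>0$.

\begin{lemma}
\label{crit}
There is $\kappa_0 \in (0,1)$ such that (\ref{giant}) holds, for some $c>0$,
whenever $\Pr_p(H)>1-\kappa_0$.
\end{lemma}
\proof
Choose $\delta,T$ with $\Pr_p(H(\delta,T))>1-\kappa_0$. Call $(i,j) \in \Z^2$
good if the corresponding event occurs in each of the four $3 \times 1$
rectangles along the sides of $[2i,2i+3]\times[2j,2j+3]$. Adjacent sites share a
rectangle, so the crossings belonging to a connected set of good sites lie in
one cluster. By locality, the good sites form a dependent percolation with a
fixed finite range, and each is good with probability at least $1-4\kappa_0$.

For small $\kappa_0$, this process dominates independent site percolation with
parameter as close to $1$ as we wish \cite{lss}. In the latter, the largest
cluster in a box contains a fixed positive fraction of the sites, with
probability tending to $1$ as the box grows \cite{dp}. Now dilate by
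$(2T/n)^{1/2}$, and take $U_1,U_2,\ldots$ to be the successive points of $\Po$
in $(0,1)^2$. With probability tending to $1$, the first $n$ of them include all
those born by time $n/2$. By locality, the crossings of the good sites away from
the boundary then consist of edges of the graph on $U_1,\ldots,U_n$. There are
of order $n$ sites, and each vertex serves boundedly many. This gives
(\ref{giant}).
\qed

Define $p_c := \sup \{ p \in [0,1] : \Pr_p(H) \leq 1-\kappa_0 \}$.

\begin{lemma}
\label{pc}
We have $0<p_c<1$ and $\Pr_{p_c}(H) \leq 1-\kappa_0$.
\end{lemma}
\proof
By (\ref{pack}), $H(\delta,T)$ involves boundedly many edges, so its probability
is continuous in $p$. Hence $\Pr_p(H)$ is non-decreasing and lower
semicontinuous. It equals $1$ at $p=1$, by Lemma \ref{full}. This gives $p_c<1$
and the stated inequality.

To see that $p_c>0$ we use a renormalization as in \cite{gouere}. Let
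$q(\delta)$ be the probability that a chain of open edges with lengths in
$(\delta,1]$ joins $B(0,1)$ to the complement of $B(0,10)$. The probability that
an open edge with length in $(1/100,1]$ meets $B(0,10)$ is at most $Cp$. If none
does, the chain produces copies of the same event, dilated by $1/100$, at points
of fixed finite nets on the circles of radii $2$ and $8$. Two such copies are
independent. So
\[ q(\delta) \leq Cp + C q(100\delta)^2 , \]
while $q(\delta)=0$ for $\delta \geq 1$. If $4C^2p \leq 1$, induction gives
$q(\delta) \leq 2Cp$ for all $\delta>0$. Finally, $H$ implies one of boundedly
many copies of this event, dilated by $1/10$, for some $\delta$. So
$\Pr_p(H) \leq C'p$ for small $p$.
\qed

The next lemma says that at the threshold, short edges alone cannot make long
connections.

\begin{lemma}
\label{dust}
Let $p=p_c$, let $B$ be a disc, and let $\rho>0$. The probability that some chain
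of open edges of length at most $\sigma$ meets $B$ and has diameter at least
$\rho$ tends to $0$ as $\sigma \downarrow 0$.
\end{lemma}
\proof
Let $a>0$ be a small constant. For $x \neq y$, let $D(x,y)$ be the following
event. For every $\sigma>0$, some chain of open edges of length at most $\sigma$
lies in the open disc of radius $2|x-y|$ about $x$, and meets both the open
discs of radius $a|x-y|$ about $x$ and $y$. Its probability does not depend on
$(x,y)$.

Suppose the lemma fails. Then with positive probability the chains in its
statement exist for all $\sigma$. Stop each of them at distance $\rho/2$ from a
starting point in $B$, and approximate the two ends by points of a finite net.
This shows that $\Pr(D(x,y))>0$.

We claim that $D(x,y)$ is almost surely unchanged if all points born before a
given time $T$ are deleted. Only finitely many deleted points are relevant, and
none lies on the three circles in the definition. Given $\sigma$, surround these
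points by open circuits at scales less than $\sigma$. Take the scales so small
that the circuits are present both before and after the deletion, are disjoint,
and avoid the three circles. Any sufficiently short edge that is affected by the
deletion lies inside one of the circuits. So a chain of sufficiently short edges
in either network can be rerouted along the circuits to give a chain in the
other, with edges of length at most $\sigma$. This proves the claim, and
Kolmogorov's zero--one law gives $\Pr(D(x,y))=1$.

Let $x_j=(j/10,1/2)$ for $-1 \leq j \leq 31$. By Lemma \ref{circ}(ii) we may
choose $a$ so small that, with probability greater than $1-\kappa_0$, each $x_j$
has an open circuit at some scale in $[a/10,1/100]$. These circuits connect the
chains provided by the events $D(x_j,x_{j+1})$, and so $H$ occurs. This
contradicts Lemma \ref{pc}.
\qed

We now turn such information into a bound on $L_n$, in a form that will also
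apply slightly above $p_c$. From now on, $0 \leq \eps \leq (1-p_c)/2$, and no
constant depends on $\eps$. An edge is {\em lower-open} if its mark is at most
$p_c$. It is {\em upper-open} if it is lower-open, or if it has length at least
$1$ and mark at most $p_c+\eps$. For $\sigma \in (0,1/16]$, call a scale $u$
{\em $\sigma$-calm} if the probability that a chain of upper-open edges of
length at most $\sigma u$ joins $B(0,u)$ to $\partial B(0,2u)$ is at most $1/8$.

\begin{lemma}
\label{arm}
For each $\sigma \in (0,1/16]$ there are $\gamma \in (0,1]$ and $C$ with the
following property. If $r \leq R$ are powers of $2$ and all powers of $2$ in
$[r,R]$ are $\sigma$-calm, then the probability that a chain of upper-open edges
joins $B(0,r)$ to the complement of $B(0,R)$ is at most $C(r/R)^\gamma$.
\end{lemma}
\proof
Let $K$ be a large power of $2$. Put $u_j=K^jr$ and
$A_j=\{x : u_j \leq |x| \leq 2u_j\}$, and consider the indices $0 \leq j<J$ for
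which $2u_j \leq R$. Call $j$ clean if no chain of upper-open edges of length at
most $\sigma u_j$, all meeting $A_j$, joins the boundary circles of $A_j$. These
events are independent, by locality, and each has probability at least $7/8$. So
at least $3J/4$ indices are clean, except with probability $e^{-cJ}$.

For $i>j$, let $F(j,i)$ be the event that an edge with length in
$(u_i/4,u_{i+1}/4]$ meets $B(0,2u_j)$. Call $j$ spoilt if $F(j,i)$ occurs for
some $i>j$. We claim that if $j_1<i_1 \leq j_2<i_2 \leq \cdots \leq j_m<i_m$ then
\begin{equation}
\label{spoil}
\Pr \Big( \bigcap_{l=1}^m F(j_l,i_l) \Big) \leq \prod_{l=1}^m K^{-(i_l-j_l)/2}.
\end{equation}
By stationarity we may fix the network and replace the origin by a uniform point
$z$ of a square of side $u_{i_m}$, divided into nested squares of sides $u_j$.
Enlarge $F(j,i)$ to the event that the $u_j$-square containing $z$ is within
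distance $2u_j$ of such an edge. Given the $u_i$-square containing $z$, at most
$C\log K$ edges are relevant, by (\ref{pack}). Each is near at most $CK^{i-j}$ of
the $K^{2(i-j)}$ subsquares. So the conditional probability is at most
$K^{-(i-j)/2}$ when $K$ is large, and (\ref{spoil}) follows by successive
conditioning.

Working upwards from the smallest spoilt index, we can cover all spoilt indices
by disjoint intervals $[j_l,i_l)$ for which $F(j_l,i_l)$ occurs. So, for large
$K$, the probability that at least $J/2$ indices are spoilt is at most
\[ K^{-J/8} \Big( 1+\sum_{h \geq 1} K^{-h/4} \Big)^J \leq e^{-J} . \]

For unspoilt $j$, let $E_j$ be the set of edges longer than $\sigma u_j$ that
meet $A_j$. It has at most $C(\sigma)$ members, and none of them reaches
$A_{j+1}$. So the sets $E_j$ are disjoint, and their marks play no part in
deciding which indices are clean. If $j$ is clean and no edge of $E_j$ is
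upper-open, then $A_j$ is not crossed. Condition on the points and on all marks
outside the sets $E_j$. Except with probability $2e^{-cJ}$, at least $J/4$
indices are clean and unspoilt, and each of these independently prevents a
crossing with probability at least $((1-p_c)/2)^{C(\sigma)}$. Since
$J \geq \log_K(R/r)-1$, the result follows.
\qed

\begin{lemma}
\label{finite}
For each $\sigma \in (0,1/16]$ there are $\gamma>0$ and $C$ with the following
property. If $b \geq 1$ is a power of $2$, all powers of $2$ in $[1,b^3]$ are
$\sigma$-calm, and $n \geq b^6$, then
$\Exp[L_n(p_c+\eps)] \leq Cnb^{-\gamma}$.
\end{lemma}
\proof
Realize the finite graph on the first $n$ points of $\Po$ in a square $Q$ of side
$b^2n^{1/2} \geq b^5$. These are all born by time $t=2b^{-4}$, except on an event
of probability $e^{-cn}$, which we may ignore. Cover $Q$ by at most $4n$ square
cells of side $b^2$. Call the cell with centre $z$ exposed if it meets a cluster
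of $(p_c+\eps)$-open edges of the finite graph that is not contained in
$B(z,b^3)$. By locality, one of the following must then occur.
\begin{itemize}
\item[(a)] The point $z$ is within distance $3b^4$ of $\partial Q$.
\item[(b)] An edge of the finite graph longer than $b^4$ meets $B(z,b^3)$.
\item[(c)] A plain edge shorter than $1$, born by time $t$, meets $B(z,b^3)$.
\item[(d)] A chain of upper-open plain edges joins $B(z,b^2)$ to the complement
of $B(z,b^3)$.
\end{itemize}
Case (a) covers at most $Cn/b$ cells. So does (b): by (\ref{pack}) there are at
most $Cnb^4/\ell^2$ edges with length in $(\ell,2\ell]$, each accounts for at
most $C\ell/b$ cells, and we sum over dyadic $\ell \geq b^4$. Case (c) has
probability at most $Cb^6t^2 \leq Cb^{-2}$. Case (d) has probability at most
$Cb^{-\gamma}$, with $\gamma$ from Lemma \ref{arm}. So the expected number of
exposed cells is at most $Cnb^{-\gamma}$.

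The number of points born by time $t$ in a cell is Poisson with mean $2$. By
Cauchy--Schwarz, the expected number of such points in exposed cells is at most
$Cnb^{-\gamma/2}$. A cluster with a vertex in an unexposed cell lies in one of the
discs $B(z,b^3)$. By Poisson tail bounds, the largest number of points born by
time $t$ in any of these discs has expectation at most
$C(b^2+\log n) \leq Cn^{1/3} \leq Cnb^{-4}$. This proves the lemma, with
$\gamma/2$ in place of $\gamma$.
\qed

\noindent
{\bf Proof of Theorem \ref{thm1}.}
Lemmas \ref{crit} and \ref{pc} give $p_c \in (0,1)$ and part (i). When $\eps=0$,
Lemma \ref{dust} and scale invariance provide $\sigma$ for which every scale is
$\sigma$-calm. Lemma \ref{finite}, with $b$ of order $n^{1/6}$, and monotonicity
in $p$ then give the upper bound in (ii).

For the lower bound, note that with positive probability $U_1$ and $U_2$ lie in
$[1/4,3/4]^2$, are at distance at least $1/4$, and are joined by an open edge.
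Condition on this, and take $U_3,U_4,\ldots$ to be the successive points of
$\Po$ in $(0,1)^2$. Choose $T$ so that, with positive probability, there is an
open circuit at scale $1$ born by time $T$. Let $u=(2T/n)^{1/2}$. For large $n$,
place at least $cn^{1/2}$ points on the edge $[U_1,U_2]$, at distance at least
$5u$ from one another and from its ends. With probability bounded below, each has
an open circuit at scale $u$ in the graph on $U_1,\ldots,U_n$. These circuits are
disjoint and they all meet $[U_1,U_2]$. Hence $\Exp[L_n(p)] \geq cn^{1/2}$.
\qed

\section{Proof of Theorem \ref{thm2}}
\label{piv}

By Lemma \ref{finite}, it suffices to show that scales remain calm up to an
arbitrarily large power of $1/\eps$. We do this by counting pivotal edges. In
this section $r,s,R$ denote powers of $2$ that are at least $1$, and sums and
maxima over these letters are restricted accordingly.

When we pass to a smaller disc, we find it crossed by longer edges and already
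containing some early points. The following definitions allow for both. A
{\em rule} is a measurable function $f$ on segments with
$p_c \leq f(e) \leq p_c+\eps$, and with $f(e)=p_c$ when $|e|<1$. A {\em setting at
scale $R$} consists of a centre $o \in \R^2$, a rule $f$, a seed $\xi$, and at most
two deterministic segments of length at least $R$, called {\em terminals}.
Probabilities in a setting are taken under $\Pr_\xi$. An edge $e$ is now called
{\em open} if its mark is at most $f(e)$. Thus lower-open edges are open, and open
edges are upper-open.

The {\em network} $\NN$ of the setting consists of the terminals and the open
edges of length at most $R$ that meet $B(o,10R)$. A cluster of a subfamily of
$\NN$ is {\em large} if it contains a terminal or is not contained in $B(o,2R)$.
A subfamily {\em $r$-splits} a set $D$ if, after deleting some of its edges of
length at most $r$, it has two distinct large clusters that meet $D$. Terminals
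are never deleted.

An edge $e$, open or not, is {\em $r$-pivotal} if $r/2<|e| \leq r$ and
$\NN \setminus \{e\}$ $r$-splits $e$. This does not depend on the mark of $e$. Let
$X_r(D)$ be the number of $r$-pivotal edges that meet $D$, and let
$X_r := X_r(B(o,R))$. For $r \leq R$ define
\[ m(r,R) := \sup \frac{\Exp_\xi [X_r]}{(1+|\xi|)^2}, \qquad
S(R) := 1 + \max_{s \leq R} \sum_{r \leq s} m(r,s), \]
where the supremum is over all settings at scale $R$, and put $S(1/2):=1$. By
(\ref{pack}),
\begin{equation}
\label{triv}
m(r,R) \leq C(R/r)^2 .
\end{equation}
The key to Theorem \ref{thm2} is that the exponent $2$ can be made arbitrarily
small.

\begin{proposition}
\label{key}
For every $\eta>0$ there are $K,c \in (0,\infty)$ such that, whenever
$\eps S(R/2) \leq c$, we have $m(r,s) \leq K(s/r)^\eta$ for all
$r \leq s \leq R$.
\end{proposition}

The proof needs two groups of lemmas. Lemmas \ref{zoom}--\ref{arms} will bound
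the second moment of $X_r$. Lemmas \ref{sprink}--\ref{fragile} show that very
short open edges are unlikely to be pivotal.

Fix a setting at scale $R$, a point $y$, and $r \leq s \leq R/8$. Let $\LL(y,s)$
consist of the terminals and all edges, open or not, with length in $(s,R]$ that
meet $B(y,10s)$. By (\ref{pack}) it has at most $C\log(R/s)$ members. For each
$\AA \subseteq \LL(y,s)$ with at most two members, count the $r$-pivotal edges
meeting $B(y,s)$ according to the definitions at scale $s$, with centre $y$,
terminals $\AA$ and the same rule. Let $Y_r(y,s)$ be the sum of these counts over
$\AA$.

Remove from $\NN$ all edges of length at most $s$ that meet $B(y,s)$, and let
$T_s(y)$ be the event that the remaining family $s$-splits $B(y,2s)$. For $s>R/8$,
let $T_s(y)$ be the sure event.

\begin{lemma}
\label{zoom}
Let $r \leq s \leq R/8$ and $y \in B(o,3R/2)$. Then
$X_r(B(y,s)) \leq Y_r(y,s)$, and $X_r(B(y,s))>0$ implies $T_s(y)$.
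\end{lemma}
\proof
Let $e$ be $r$-pivotal and meet $B(y,s)$, so that $e \subset B(y,2s)$. There is a
subfamily $\MM$ of $\NN \setminus \{e\}$, obtained by deleting edges of length at
most $r$, with two chains in distinct clusters. Each chain leads from $e$ to a
terminal or out of $B(o,2R)$.

Stop each chain at its first member that belongs to $\LL(y,s)$ or leaves
$B(y,2s)$. Let $\AA$ consist of the members of $\LL(y,s)$ so reached. The network
at scale $s$ with terminals $\AA$ becomes a subfamily of $\MM$ after the same
deletions. In it, the stopped chains lie in distinct large clusters. So $e$ is
counted by $Y_r(y,s)$.

For the second statement, the edges removed in the definition of $T_s(y)$ all lie
in $B(y,2s) \subset B(o,2R)$. Keep the part of each chain after its last removed
edge. These parts meet $B(y,2s)$, and they lie in distinct large clusters of what
remains of $\MM$.
\qed

\begin{lemma}
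\label{dec}
Let $r \leq s \leq R/8$. For each $y$ there is a random variable $Z(y,s)$, with a
fixed law having all moments finite, such that the following hold with
\[ W(y,s) := C \log^2(R/s) \big( 1+|\xi \cap B(y,12s)|+Z(y,s) \big)^2 . \]
\begin{itemize}
\item[(i)] $\Exp_\xi [Y_r(y,s)] \leq m(r,s)\, \Exp_\xi [W(y,s)]$.
\item[(ii)] If $y,y' \in B(o,R)$ and $40s \leq |y-y'| \leq 200s$, then
\[ \Exp_\xi [ X_r(B(y,s)) X_r(B(y',s)) ]
\leq m(r,s)^2\, \Exp_\xi [ W(y,s) W(y',s) \1_{T_{256s}(y)} ] . \]
\end{itemize}
\end{lemma}
\proof
Partition $B(y,16s)$, in a fixed pattern, into finitely many cells of positive
area and diameter at most $s/4$. Let $\tau$ be the first time at which each cell
contains $k$ points of $\Po$. Let $Z(y,s)$ be the number of points of $\Po$ born
in $B(y,16s)$ by time $\tau$; it has an exponential tail. Call a point {\em late}
if it is born in $B(y,12s)$ after $\tau$. Call an edge {\em inner} if it has length
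at most $s$ and meets $B(y,15s)$.

We claim that deleting the late points changes only inner edges. A point $v$ whose
edges change is either late or has a late point $w$ among its $k$ nearest
predecessors. In the second case $|v-w| \leq s$. Otherwise, the point of $[w,v]$ at
distance $s$ from $w$ would be within $s/4$ of $k$ points born by $\tau$, all
nearer to $v$ than $w$ is. So in both cases $v$ is born in $B(y,13s)$ after $\tau$.
All the edges sent out by $v$ then have length at most $s/4$, before and after the
deletion. This proves the claim.

Let $\GG$ be generated by the positions and birth times of the points that are not
late, and by the marks of the edges that are not inner. By the claim, $\LL(y,s)$ is
$\GG$-measurable. Given $\GG$, the late points form a Poisson process on
$B(y,12s) \times (\tau,\infty)$, and the inner edges have independent uniform
marks. Let $\xi'$ list, in order, the points of $\xi$ and $\Po$ in $B(y,12s)$ that
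are not late. By locality, the marked edges of length at most $s$ that meet
$B(y,10s)$ have conditionally the same law as under $\Pr_{\xi'}$. So each of the at
most $C\log^2(R/s)$ terms of $Y_r(y,s)$ has conditional mean at most
$(1+|\xi'|)^2m(r,s)$. Thus
$\Exp_\xi[Y_r(y,s) \mid \GG] \leq m(r,s)W(y,s)$, which gives (i).

For (ii), make this construction simultaneously in the disjoint discs $B(y,16s)$
and $B(y',16s)$, leaving both sets of late points and of inner marks out of $\GG$.
Then $Y_r(y,s)$ and $Y_r(y',s)$ are conditionally independent. The event
$T_{256s}(y)$ involves no inner edge, so it is $\GG$-measurable. By Lemma
\ref{zoom}, the product on the left of (ii) is at most
$Y_r(y,s)Y_r(y',s)\1_{T_{256s}(y)}$, and the result follows.
\qed

The next lemma shows that long seeds do not matter in the definition of $m$.

\begin{lemma}
\label{whit}
Let $\eta>0$ and $A \geq 1$, and suppose that $m(r,s) \leq A(s/r)^\eta$ for all
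$s \in [r,R]$. Then in every setting at scale $R$,
\[ \Exp_\xi [X_r] \leq C(\eta) (1+|\xi|) A (R/r)^\eta . \]
\end{lemma}
\proof
By (\ref{pack}) we may assume $r \leq R/8$. For $z \in B(o,R)$, let $s$ be the
largest scale in $[r,R/8]$ with $B(z,20s) \cap \xi = \emptyset$, or let $s=r$ if
there is none. Choose $y$ within distance $s$ of $z$ from a fixed maximal
$s$-separated subset of $B(o,R)$. The resulting discs $B(y,s)$ cover $B(o,R)$.
There are at most $C(1+|\xi|)$ of each radius, since $y$ is within $41s$ of $\xi$
unless $s=R/8$.

A disc with $s=r$ contributes at most $C$ to $X_r$. Any other has
$B(y,12s) \cap \xi=\emptyset$, so by Lemmas \ref{zoom} and \ref{dec}(i) it
contributes at most $C\log^2(R/s)A(s/r)^\eta$ in expectation. Summing over $s$
completes the proof.
\qed

Next we bound the probabilities of the events $T_s(y)$ in terms of pivotal edges.

\begin{lemma}
\label{arms}
Let $\eta>0$, $\zeta \in (0,1)$, $\nu \in \N$ and $K \geq 1$. Suppose that
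$m(r,s) \leq K(s/r)^\eta$ for all $r \leq s \leq R$. Then in every setting at scale
$R$ with $|\xi| \leq \nu$, for every $s \leq R$ and every $(s/256)$-separated set
$\mathcal Y \subset B(o,R)$,
\[ \sum_{y \in \mathcal Y} \Pr_\xi (T_s(y))
\leq C(\eta,\zeta,\nu) K (R/s)^{\eta+\zeta} . \]
\end{lemma}
\proof
Put $\Lambda=R/s$. Since $\mathcal Y$ has at most $C\Lambda^2$ members, we may
assume that $\Lambda$ is large. Take $\kappa$ small and $N \geq 2$ as in Lemma
\ref{circ}(i). Consider the powers of $4$, say $u$, in
$[Ns,s\Lambda^{\zeta/2}]$. At most $\nu$ of these scales around $y$ are affected by
the seed, and the rest are independent. So if $\kappa$ is small enough in terms of
$\zeta$, then except with probability $C\Lambda^{-2}$ one of them carries a circuit
around $y$ with at most $N$ edges, all longer than $s$. Choose such a circuit
$e_1,e_2,\ldots$ without looking at the marks.

On $T_s(y)$, some subfamily of $\NN$ that contains all members longer than $s$ has
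two distinct large clusters meeting $B(y,2s)$. Both meet the circuit. Add the edges
$e_1,e_2,\ldots$ in turn, and let $e_i$ be the one that merges the two clusters. If
$e_1,\ldots,e_{i-1}$ are declared open, then $e_i$ is $r$-pivotal, where
$r/2<|e_i| \leq r$. For fixed $i$, this last event does not depend on the marks of
$e_1,\ldots,e_{i-1}$. So, conditionally on the points, the probability of $T_s(y)$
is at most $p_c^{-N}$ times the expected number of pivotal edges in the circuit.

Each edge belongs to the circuits of at most $C\Lambda^\zeta$ points of
$\mathcal Y$, and all the circuits lie in $B(o,3R/2)$. Therefore
\[ \sum_{y \in \mathcal Y} \Pr_\xi (T_s(y)) \leq C + C\Lambda^\zeta
\sum_{s<r \leq R/8} \Exp_\xi [ X_r(B(o,3R/2)) ] . \]
Cover $B(o,3R/2)$ by boundedly many discs of radius $R/8$. Lemmas \ref{zoom} and
\ref{dec}(i) then bound the expectation on the right by $CK(R/r)^\eta$, and the
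result follows.
\qed

We turn to the second group of lemmas. Let $\sigma \leq 1/16$ be a power of $2$. In
a setting at scale $R$, let $\LL_\sigma$ consist of the terminals and all edges,
open or not, with length in $(\sigma R,R]$ that meet $B(o,5R)$. It has at most
$C(\sigma)$ members. Call an edge {\em $\sigma$-short} if its length is at most
$\sigma R$.

\begin{lemma}
\label{sprink}
In every setting at scale $R$ with $|\xi| \leq \nu$, the following holds with
probability at least $1-C(\sigma,\nu)\eps S(R/2)$. Any two members of $\LL_\sigma$
that are joined by a chain of upper-open $\sigma$-short edges, all meeting
$B(o,3R)$, are joined by a chain of lower-open $\sigma$-short edges, all meeting
$B(o,4R)$.
\end{lemma}
\proof
Put $s=\sigma R$. If $s<1$ there is nothing to prove. For $t \in [0,\eps]$, let
$f_t$ be the rule equal to $p_c+t$ on segments of length at least $1$ that meet
$B(o,3R)$, and to $p_c$ on all others. Condition on the points, and fix
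$g,g' \in \LL_\sigma$. Let $E_t$ be the event that $g$ and $g'$ are joined by a
chain of $\sigma$-short edges that meet $B(o,4R)$ and are open under $f_t$. If the
conclusion fails for $g,g'$, then $E_\eps \setminus E_0$ occurs.

Only finitely many edges are affected by $t$. By Russo's formula \cite{grimmett},
the derivative of the probability of $E_t$ is the expected number of these edges
whose state decides $E_t$. Cover $B(o,3R)$ by $C(\sigma)$ discs $B(y,s)$ centred in
it, and let $e$ be such a deciding edge that meets $B(y,s)$. It is joined to $g$
and to $g'$ by chains which, without $e$, lie in distinct clusters. Stop each chain
when it reaches $g$ or $g'$, or leaves $B(y,2s)$. Since
$B(y,10s) \subset B(o,4R)$, we see as in Lemma \ref{zoom} that $e$ is counted by
$Y_r(y,s)$, under the rule $f_t$, for some $r \leq s$.

Now sum over $g,g'$, $y$ and $r$, take expectations, and apply Lemma \ref{dec}(i).
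The sum of the derivatives has expectation at most $C(\sigma,\nu)S(s)$. Integrating
over $t$ gives the result.
\qed

\begin{lemma}
\label{updust}
For $\nu \geq 0$ and $\kappa>0$ there are $\sigma$ and $C$ such that, in every
setting at scale $R$ with $|\xi| \leq \nu$, the probability that some chain of
upper-open $\sigma$-short edges meets $B(o,R)$ and has diameter at least $R/2$ is at
most $\kappa+C\eps S(R/2)$.
\end{lemma}
\proof
Put $\rho=1/(12(\nu+1))$ and take $\sigma<\rho/4$. Such a chain travels a distance
$R/4$ from some $z \in B(o,R)$. Divide $B(z,R/4)$ into $\nu+1$ concentric annuli of
equal width. One of them has no point of $\xi$ in its interior. A subchain crossing
the middle third of this annulus has diameter at least $\rho R$, lies in $B(o,2R)$,
and by locality is an upper-open chain of the plain network.

This subchain joins two consecutive parallel lines of a fixed square grid of mesh
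$\rho R/4$. For each of the boundedly many such pairs of lines, apply Lemma
\ref{sprink} with no seed, taking as terminals the parts of the two lines in
$B(o,5R)$. Except with probability $C\eps S(R/2)$, we obtain a lower-open chain of
plain $\sigma$-short edges that meets $B(o,4R)$ and has diameter at least
$\rho R/4$. By Lemma \ref{dust} and scale invariance, this has probability at most
$\kappa$ if $\sigma$ is small.
\qed

The next lemma concerns only the threshold network. For a single setting it would
be immediate, because chains are finite. The point is that $\delta$ does not depend
on the seed or the terminals.

\begin{lemma}
\label{robust}
For all $\sigma$, $\nu$ and $\kappa>0$ there is $\delta \in (0,\sigma)$ such that,
in every setting at scale $R$ with $|\xi| \leq \nu$, the following holds with
probability at least $1-\kappa$. Any two members of $\LL_\sigma$ that are joined by
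a chain of lower-open $\sigma$-short edges, all meeting $B(o,4R)$, are joined by a
chain of lower-open edges with lengths in $(\delta R,R]$, all meeting $B(o,10R)$.
\end{lemma}
\proof
By similarity invariance take $o=0$ and $R=1$. In this proof `open' means
lower-open. Say that $z$ is {\em $(\alpha,\beta)$-guarded} if there is an open
circuit around $z$ at a scale in $[\alpha,\beta]$, unaffected by the seed, whose
edges are all longer than $\alpha$. This holds whenever the plain network has such
circuits at $\nu+1$ different powers of $4$. We choose constants
$\rho_1>\rho_2>\rho_3>\delta$ in turn, depending only on $\sigma,\nu,\kappa$, so
that each of the statements (a)--(d) below fails with probability at most
$\kappa/4$.

(a) Every point of $\xi$ is $(\rho_1,\sigma/10)$-guarded. This can be arranged by
Lemma \ref{circ}(ii).

An edge with no endpoint in $\xi$ is, as a segment, also a plain edge. Call a
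segment {\em special} if it is a terminal, or an edge with an endpoint in $\xi$ and
length in $(\rho_1,1]$. Terminals and edges with both ends in $\xi$ are
deterministic. Cover the parts of these special segments in $B(0,6)$ by boundedly
many subsegments of length exactly $\rho_1$, and call these {\em pieces}. Also call
a piece every segment $[v,x]$ with length in $(\rho_1,1]$, where $x \in \xi$ and
$v$ is a point of $\Po$ that sends out a plain edge longer than $\rho_1$. Every
remaining special segment is a piece of this second kind.

(b) We have $\rho_2 \leq \rho_1/100$, and every endpoint of a piece is
$(\rho_2,\rho_1/10)$-guarded. For deterministic endpoints this is arranged as in
(a). For a given $x \in \xi$, the remaining endpoints are among the boundedly many
points of $\Po$ in $B(x,1)$ that send out a plain edge longer than $\rho_1$. Lemma
\ref{circ}(ii) applies to these, uniformly in $x$ by translation invariance.

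(c) We have $\rho_3 \leq \rho_2/10$, and every chain of open plain edges of length
at most $\rho_3$ that meets $B(0,6)$ has diameter less than $\rho_2$. This can be
arranged by Lemma \ref{dust}.

(d) Let $h$ be a plain edge with length in $(\rho_3,1]$. Let $h'$ be a piece, or a
plain edge with length in $(\rho_3,1]$ that meets $B(0,6)$. If $h$ and $h'$ are
joined inside some disc $B(z,\rho_2)$ by a chain of open plain edges of length at
most $\rho_3$, then they are joined inside $B(z,3\rho_2)$ by such a chain whose
edges are all longer than $\delta$.

To arrange (d), note that there are finitely many relevant pairs $h,h'$, and that it
suffices to consider a finite collection of discs of radius $2\rho_2$. As chains are
finite, (d) holds for some random $\delta>0$. For uniformity, split the statement
into boundedly many parts: one for plain $h'$, one for each piece of the first kind,
and one for each $x \in \xi$. Each part concerns only the plain network and at most
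one deterministic object, which is a point or a segment of length $\rho_1$. By
isometry invariance, its probability does not depend on the position of that object.

Assume (a)--(d), and take a chain as in the statement, together with its two ends
$g,g' \in \LL_\sigma$. For each $x \in \xi$ in turn, if some member lies in
$B(x,\rho_1)$, replace everything between the first and last members that meet the
circuit guarding $x$ by edges of that circuit. This is possible because $g$ and $g'$
are too long to lie inside the circuit. In the resulting chain, every edge between
$g$ and $g'$ lies in $B(0,5)$, and no member of length at most $\rho_1$ lies in any
$B(x,\rho_1)$. So the members longer than $\rho_3$ are plain or special, and the
others are open plain edges at distance at least $\rho_1/2$ from $\xi$.

Consider a non-empty run of edges of length at most $\rho_3$ between two consecutive
longer members. By (c), it has diameter less than $\rho_2$. If one of the two longer
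members is plain, replace the run by the chain given by (d). That chain is far
enough from $\xi$ to be unaffected by the seed.

If both longer members are special, the run touches a piece of each. If these pieces
intersect, the run can be omitted. Otherwise, since they are segments, an endpoint
of one is within distance $\rho_2$ of the other. Both pieces then meet the circuit
that guards this endpoint by (b), and we replace the run by edges of that circuit.
After these replacements, all edges of the chain are longer than $\delta$.
\qed

\begin{lemma}
\label{fragile}
For $\nu \geq 0$ and $\kappa>0$ there are $\delta>0$ and $C$ such that, in every
setting at scale $R$ with $|\xi| \leq \nu$ and for every $r \leq \delta R$, the
probability that some open $r$-pivotal edge meets $B(o,R)$ is at most
$\kappa+C\eps S(R/2)$.
\end{lemma}
\proof
Take $\sigma$ from Lemma \ref{updust} and then $\delta$ from Lemma \ref{robust},
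each with $\kappa/2$ in place of $\kappa$. Outside an event of the stated
probability, there is no chain as in Lemma \ref{updust}, and the conclusions of
Lemmas \ref{sprink} and \ref{robust} hold.

Suppose that an open $r$-pivotal edge $e$ then meets $B(o,R)$. Let
$\MM \subseteq \NN \setminus \{e\}$ contain all members of $\NN$ longer than $r$,
and have two distinct large clusters that meet $e$. A chain of open $\sigma$-short
edges containing $e$ cannot leave $B(o,3R/2)$. So in the two clusters there are
chains of $\sigma$-short edges leading from $e$ to members $g$ and $g'$ of
$\LL_\sigma$. Together with $e$, these chains join $g$ to $g'$. By Lemmas
\ref{sprink} and \ref{robust}, $g$ and $g'$ are therefore joined by lower-open edges
with lengths in $(\delta R,R]$ that meet $B(o,10R)$. All these edges belong to
$\MM$, which is a contradiction.
\qed

\noindent
{\bf Proof of Proposition \ref{key}.}
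By (\ref{triv}) the statement holds for $\eta=2$. It suffices to show that if it
holds for the exponent $3\eta/2 \leq 2$, with constants $K' \geq 1$ and $c'$, then it
holds for $\eta$. Constants below may depend on $\eta$ and $K'$. Suppose that
$\eps S(R/2) \leq c'$, and let
\[ A := \max_{r \leq s \leq R} m(r,s)(r/s)^\eta . \]
We must bound $A$, and may assume $A \geq 1$. Since $S$ is non-decreasing, we may
decrease $R$ so that the maximum is attained at a pair $(r,R)$. By Lemma \ref{whit},
there is $\nu$, depending only on $\eta$, such that settings with $|\xi|>\nu$
contribute less than $m(r,R)/2$ to the supremum defining $m(r,R)$. So there is a
setting at scale $R$ with $|\xi| \leq \nu$ and
\begin{equation}
\label{mean}
\mu := \Exp_\xi[X_r] \geq \tfrac12 A (R/r)^\eta .
\end{equation}

We estimate $\Exp_\xi[X_r^2]$. On each edge counted by $X_r$ choose a point in
$B(o,R)$. By (\ref{pack}), at most $CX_r$ ordered pairs of these edges have their
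chosen points within distance $100r$. For any other pair, the distance lies in
$(50s,100s]$ for some $s$ with $r \leq s \leq R/8$. Let $\mathcal Y_s$ be a maximal
$s$-separated subset of $B(o,R)$. The two edges meet discs $B(y,s)$ and $B(y',s)$,
where $y,y' \in \mathcal Y_s$ and $40s \leq |y-y'| \leq 200s$. Each $y$ has boundedly
many such partners $y'$.

Put $\Lambda=R/s$. The $j$th moment of $W(y,s)W(y',s)$ is at most
$C_j\log^{4j}\Lambda$, for every $j$. Truncating at $\Lambda^{\eta/8}$ therefore
gives
\[ \Exp_\xi [ W(y,s)W(y',s)\1_{T_{256s}(y)} ]
\leq \Lambda^{\eta/8}\, \Pr_\xi(T_{256s}(y)) + C\Lambda^{-2} . \]
Apply Lemma \ref{arms} with exponent $3\eta/2$ and $\zeta=\eta/8$. This gives
\[ \sum_{y \in \mathcal Y_s} \Pr_\xi(T_{256s}(y)) \leq C\Lambda^{13\eta/8} , \]
a bound that is trivial when $256s>R$. Now Lemma \ref{dec}(ii) and the inequality
$m(r,s) \leq A(s/r)^\eta$ yield
\begin{align*}
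\Exp_\xi[X_r^2] & \leq C\mu + C \sum_{r \leq s \leq R/8}
A^2 (s/r)^{2\eta} (R/s)^{7\eta/4} \\
& = C\mu + CA^2(R/r)^{2\eta} \sum_{r \leq s \leq R/8} (s/R)^{\eta/4}
\leq C_1 \mu^2 ,
\end{align*}
by (\ref{mean}). Here $C_1$ does not depend on $A$, $r$, $R$ or $\eps$.

Let $X_r' \leq X_r$ be the number of open edges counted by $X_r$. Being pivotal does
not depend on the edge's own mark, so $\Exp_\xi[X_r'] \geq p_c\mu$. By
Cauchy--Schwarz,
\[ \Pr_\xi(X_r'>0) \geq p_c^2/C_1 =: 3\kappa . \]
Take $\delta$ and $C$ from Lemma \ref{fragile} for these $\nu$ and $\kappa$, and let
$c=\min\{c',\kappa/C\}$. If $\eps S(R/2) \leq c$ and $r \leq \delta R$, that lemma
gives $\Pr_\xi(X_r'>0) \leq 2\kappa$, which is impossible. So $r>\delta R$, and then
$A \leq m(r,R) \leq C\delta^{-2}$ by (\ref{triv}).
\qed

\noindent
{\bf Proof of Theorem \ref{thm2}.}
Write $p=p_c+\eps$. The case $\eps=0$ is contained in Theorem \ref{thm1}(ii), so
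suppose $\eps>0$. Let $m_0 \in \N$, and apply Proposition \ref{key} with
$\eta=1/(6m_0)$. If $R \leq \eps^{-3m_0}$ and $\eps S(R/2) \leq c$, then
\begin{equation}
\label{boot}
\eps S(R) \leq \eps \Big( 1+K\sum_{r \leq R}(R/r)^\eta \Big)
\leq C(m_0)\,\eps R^\eta \leq C(m_0)\, \eps^{1/2} .
\end{equation}
For $\eps$ small enough, depending on $m_0$, the right-hand side is at most $c$.
Since $S(1/2)=1$, induction on $R$ shows that (\ref{boot}) holds for all
$R \leq \eps^{-3m_0}$.

Now take $\sigma$ from Lemma \ref{updust} with $\nu=0$ and $\kappa=1/16$. Note that
$\sigma$ does not depend on $m_0$. By that lemma and (\ref{boot}), there is
$\eps_0(m_0)>0$ such that, for $\eps \leq \eps_0(m_0)$, all powers of $2$ in
$[1,\eps^{-3m_0}]$ are $\sigma$-calm. Let $b$ be the largest power of $2$ not
exceeding $\min\{\eps^{-m_0},n^{1/6}\}$. Lemma \ref{finite} gives
\[ \Exp[L_n(p_c+\eps)] \leq Cn \left( \eps^{\gamma m_0} + n^{-\gamma/6} \right), \]
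where $\gamma>0$ depends only on $\sigma$ and $k$. Given $M$, choose
$m_0 \geq M/\gamma$. This proves (\ref{main}) for $\eps \leq \eps_0(m_0)$, with
$\gamma/6$ in place of $\gamma$. For larger $\eps$, (\ref{main}) follows from
$L_n \leq n$ on increasing $C_M$.
\qed

\end{document}
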